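\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{On the price of symmetry for rendezvous of many players on the complete graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rendezvous game in which $k$ players move among $n$ locations that they have no common way of naming. They win as soon as all $k$ of them occupy the same location in the same round.

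Players who may follow different strategies need exactly $n^{k-1}$ rounds to be sure of meeting. For two players who must follow the same randomized strategy, Dani, Hayes, Moore and Russell showed that meeting with probability $1-o(1)$ becomes possible at $4n$ rounds, and not earlier.

We determine this threshold for every number of players: it is $\frac{k^k}{(k-1)^{k-1}}\,n^{k-1}$. The threshold is attained by an explicit periodic strategy, which keeps working when the players start at arbitrary different times. We also show that, for every $k$, symmetry raises the optimal expected waiting time from $(0.5+o(1))n^{k-1}$ to at least $(0.566-o(1))n^{k-1}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a rendezvous problem, agents who cannot communicate try to find one another in an environment for which they share no map. The basic discrete instance is the \emph{telephone problem}, posed by Alpern in 1976 (see the survey~\cite{Alpern02}). Two players each have their own numbering of $n$ locations, and each visits one location per round until they choose the same one. The problem is \emph{asymmetric} if the players may be given different instructions, and \emph{symmetric} if they must run independent copies of one randomized strategy.

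The asymmetric problem was solved by Anderson and Weber~\cite{AW90}: one player should stay put while the other tours all locations, for an expected waiting time of $\frac{n+1}{2}$. For the symmetric problem they gave a strategy with expected waiting time about $0.829n$. It is optimal for $n=3$~\cite{Weber12}, but it has recently been improved for every $n\geq 4$~\cite{CFK26}, and also asymptotically~\cite{Asym1,Asym2}. In the other direction, Dani, Hayes, Moore and Russell~\cite{DHMR16} proved an asymptotic lower bound of $0.638n$. Bonamy, Pilipczuk and Sereni~\cite{BPS20} proved a lower bound of $\frac{n+1}{2}+2^{-36}n$ valid for every $n\geq 2$.

Dani et al.~\cite{DHMR16} also asked how long it takes to meet with high probability, and found a phase transition. For $\alpha<4$, every symmetric strategy fails to meet within $\alpha n$ rounds with probability bounded away from zero. On the other hand, $(4+o(1))n$ rounds suffice with probability $1-O(1/\log n)$. Their strategy is based on what they call a rendezvous code, and it assumes that the players start simultaneously.

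All these results concern two players. Larger teams have been studied on the line~\cite{LAB97,AL02,OT21}, often under the assumption that players who run into each other may exchange information. We consider the direct extension of the telephone problem, in which a partial meeting has no effect. One may think of a conference call that connects only when all $k$ parties pick the same line. With distinct roles, $n^{k-1}$ rounds are necessary and sufficient: one player stays put, and the others run through all $(k-1)$-tuples of locations like the wheels of an odometer. Symmetric players who choose locations uniformly at random need $\omega(n^{k-1})$ rounds to meet with high probability. To the best of our knowledge, for $k\geq 3$ it was not known whether any symmetric strategy achieves this in $O(n^{k-1})$ rounds.

\paragraph*{Our contribution.}
We locate the phase transition for every $k\geq 2$. It occurs at $c_kn^{k-1}$ rounds, where
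\[c_k:=\frac{k^k}{(k-1)^{k-1}}.\]
Thus symmetry costs a factor of $4$ for two players, $27/4$ for three players, and about $ek$ for many players. The lower bound is Theorem~\ref{thm:lower}, and the matching strategy is Theorem~\ref{thm:upper}. The strategy tolerates arbitrary delays between the players, which appears to be new even for $k=2$. We also separate the symmetric and asymmetric expected waiting times by a factor that does not depend on $k$ (Theorem~\ref{thm:expected}). We do not determine the optimal expected waiting time, nor the optimal probability of meeting before the threshold.

The constant arises as follows. In $O(n^{k-1})$ rounds, the players can be nearly sure of meeting only if one of them spends about $n^{k-1}$ rounds waiting while all the others move. If each player waits in a given round with probability $\theta$, then a given player is the only one waiting with probability $\theta(1-\theta)^{k-1}$, and this is at most $1/c_k$. This computation controls only an average, and it leaves open the possibility that some player, depending on the random choices, always does better. We exclude this by sorting the possible itineraries into boundedly many kinds. With constant probability all the players draw itineraries of one suitable kind, and then a variance estimate keeps every player close to the average.

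For the upper bound, each player runs a clock that sweeps through all locations and keeps her at home for about a $1/k$ fraction of its period. The periods are pairwise coprime, so any $k-1$ clocks show every combination of locations, at times forming an arithmetic progression. We tune the clocks so that the remaining player is at home at one of any $k$ consecutive terms of this progression.

Several ingredients come from earlier work. Lemma~\ref{lem:solo} extends to $k$ players an estimate of Dani et al.~\cite{DHMR16}, and its proof follows theirs. Passing to the event that the players draw itineraries of the same kind is an argument used, with two kinds, by Bonamy et al.~\cite{BPS20}. Our kinds are produced by the conditioning technique of Barak, Raghavendra and Steurer~\cite{BRS11}. Clocks with coprime periods, and the alternation of sweeping and staying, are standard tools in channel hopping~\cite{TTD11,LLCL11}. All the statements that we need are proved below.

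\section{The model and the problem}\label{sec:model}

Throughout, $k\geq 2$ is fixed and $n$ tends to infinity. We write $[n]:=\{1,\ldots,n\}$ and $N:=n^{k-1}$. Asymptotic notation may depend on $k$ and on the parameter $\alpha$ below, but never on the behaviour of the players.

A \emph{tactic} is a function $\tau\colon\{1,2,\ldots\}\to[n]$, where $\tau(t)$ is the player's private name for the location that she visits in round $t$. A \emph{strategy} is a probability distribution over tactics. The symmetric game with strategy $\sigma$ is played as follows.
\begin{itemize}
\item The players draw tactics $\tau_1,\ldots,\tau_k$ from $\sigma$, independently.
\item Permutations $\pi_1,\ldots,\pi_k$ of $[n]$ are drawn uniformly and independently. The location that player $i$ calls $a$ is $\pi_i(a)$.
\item The \emph{waiting time} is
\[W:=\inf\{\,t\colon \pi_1(\tau_1(t))=\cdots=\pi_k(\tau_k(t))\,\}.\]
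\end{itemize}
The players learn nothing before the game ends, so fixing their tactics in advance is no restriction.

Whatever the tactics are, the players meet in a given round with probability $1/N$. Hence $\Pb(W\leq t)\leq t/N$ and $\Exp W\geq\frac{N+1}{2}$, even if they use different strategies. The odometer makes $W$ uniform on $[N]$, so both bounds are tight in the asymmetric game.

Our main result consists of the next two theorems.

\begin{theorem}\label{thm:lower}
For every $k\geq 2$ and $0<\alpha<c_k$ there exists $\gamma>0$ such that, for all sufficiently large $n$, every strategy in the symmetric game satisfies
\[\Pb(W>\alpha N)\geq\gamma.\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $k\geq 2$, let $n$ be sufficiently large, and set $m:=\lfloor\frac12\sqrt{\log_k n}\rfloor$. There exist tactics $\tau^1,\ldots,\tau^m$ and an integer $T\leq(c_k+O(n^{-3/4}))N$ with the following property. For all distinct $i_1,\ldots,i_k\in[m]$, all permutations $\pi_1,\ldots,\pi_k$ of $[n]$ and all integers $s_1,\ldots,s_k\geq 0$, there is $t\in[T]$ such that
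\[\pi_1\big(\tau^{i_1}(t+s_1)\big)=\cdots=\pi_k\big(\tau^{i_k}(t+s_k)\big).\]
In particular, the uniform distribution on these tactics satisfies $\Pb(W>T)\leq\binom k2/m=o(1)$.
\end{theorem}

The numbers $s_j$ are the delays: when the last player starts, player $j$ has already been playing for $s_j$ rounds. Together, the two theorems also determine the worst-case time for deterministic players with distinct identifiers from a slowly growing range.

\begin{corollary}
Let $m=m(n)\to\infty$ with $m\leq\frac12\sqrt{\log_k n}$. Consider the least $T$ for which there exist $m$ tactics, any $k$ of which meet within $T$ rounds for all $\pi_1,\ldots,\pi_k$. Then $T=(c_k+o(1))N$, with or without delays.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Conversely, the uniform distribution on such a family has $\Pb(W>T)\leq\binom k2/m=o(1)$. By Theorem~\ref{thm:lower}, for every $\alpha<c_k$ we then have $T>\alpha N$ once $n$ is large.
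\end{proof}

Our last result concerns the expected waiting time. For $k=2$ it is weaker than the bound of~\cite{DHMR16}; its interest lies in the case $k\geq 3$.

\begin{theorem}\label{thm:expected}
For every $k\geq 2$, every strategy in the symmetric game satisfies
\[\Exp W\geq\left(\frac34-\frac1{2e}-o(1)\right)N.\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:expected}}

In this section we fix $\alpha>0$ and consider only the first $T:=\lfloor\alpha N\rfloor$ rounds. We shall use that
\begin{equation}\label{eq:theta}
\theta(1-\theta)^{k-1}\leq\frac1{c_k}\qquad\text{for all }\theta\in[0,1],
\end{equation}
the maximum being attained at $\theta=1/k$.

\subsection{Solo rounds and free rounds}

We begin by distinguishing the rounds in which a player waits from those in which she moves.

\begin{definition}
A location $a$ is \emph{frequent} for a tactic $\tau$ if $\tau(t)=a$ for more than $n^{-1/3}N$ values $t\in[T]$. The tactic \emph{waits} in round $t$ if $\tau(t)$ is frequent for it. Given tactics $\tau_1,\ldots,\tau_k$, a round $t\in[T]$ is \emph{solo for $i$} if $\tau_i$ is the only one of them that waits in round $t$. It is \emph{free} if none of them waits.
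\end{definition}

Note that a tactic has at most $\alpha n^{1/3}$ frequent locations. We write $x_iN$ for the number of rounds that are solo for $i$, and $yN$ for the number of free rounds. Thus $x_1+\cdots+x_k+y\leq\alpha$.

The proofs rest on two lemmas. The first says that the players may well miss each other unless some $x_i$ is close to $1$ or larger.

\begin{lemma}\label{lem:solo}
For any fixed tactics $\tau_1,\ldots,\tau_k$, over the choice of $\pi_1,\ldots,\pi_k$ we have
\[\Pb(W>T)\geq e^{-y}\prod_{i=1}^k\max(0,1-x_i)-o(1).\]
\end{lemma}

The second says that symmetric players cannot guarantee many solo rounds for any one of them.

\begin{lemma}\label{lem:kind}
For every $\delta>0$ there exists $\beta=\beta(k,\delta)>0$ such that the following holds for every strategy $\sigma$. If $\tau_1,\ldots,\tau_k$ are drawn independently from $\sigma$, then with probability at least $\beta$ we have
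\[x_i\leq\alpha\left(\frac1{c_k}+\delta\right)\qquad\text{for all }i\in[k].\]
\end{lemma}

We first derive the theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:solo} and~\ref{lem:kind}]
Since $\alpha<c_k$, we can choose $\delta>0$ with $\xi:=\alpha(1/c_k+\delta)<1$. By Lemma~\ref{lem:kind}, with probability at least $\beta$ the tactics satisfy $x_i\leq\xi$ for all $i$. As $y\leq\alpha$, Lemma~\ref{lem:solo} gives
\[\Pb(W>\alpha N)\geq\beta\left(e^{-\alpha}(1-\xi)^k-o(1)\right).\]
We may therefore take $\gamma:=\frac12\beta e^{-\alpha}(1-\xi)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expected} assuming Lemma~\ref{lem:solo}]
Let $0<\alpha\leq 1$ and put $x:=x_1+\cdots+x_k$. Then $x\leq\alpha\leq1$ and $y\leq\alpha-x$, so
\[e^{-y}\prod_{i=1}^k(1-x_i)\geq(1-x)e^{x-\alpha}.\]
As a function of $x$, the right-hand side has second derivative $-(1+x)e^{x-\alpha}$. It is therefore concave on $[0,\alpha]$, and so
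\begin{equation}\label{eq:chord}
(1-x)e^{x-\alpha}\geq\left(1-\frac x\alpha\right)e^{-\alpha}+\frac x\alpha\,(1-\alpha).
\end{equation}
Let $\theta_t$ be the probability that a tactic drawn from the strategy waits in round $t$. By~\eqref{eq:theta},
\[\Exp x=\frac1N\sum_{t=1}^Tk\theta_t(1-\theta_t)^{k-1}\leq\frac{\alpha k}{c_k}=\alpha\left(1-\frac1k\right)^{k-1}\leq\frac\alpha2.\]
The right-hand side of~\eqref{eq:chord} is affine in $x$, and it is non-increasing because $e^{-\alpha}\geq1-\alpha$. Averaging Lemma~\ref{lem:solo} over the tactics, we obtain
\[\Pb(W>\alpha N)\geq\frac{e^{-\alpha}+1-\alpha}{2}-o(1).\]
Now $\Exp W\geq N\int_0^1\Pb(W>\alpha N)\,d\alpha$. For any sequence of strategies, one for each $n$, Fatou's lemma yields
\[\liminf_{n\to\infty}\frac{\Exp W}{N}\geq\int_0^1\frac{e^{-\alpha}+1-\alpha}{2}\,d\alpha=\frac34-\frac1{2e}.\qedhere\]
\end{proof}

It remains to prove the two lemmas.

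\subsection{Few solo rounds give high probability of no meeting}

Two tuples in $[n]^k$ are \emph{disjoint} if they differ in every coordinate. A \emph{diagonal} is a set of $n$ pairwise disjoint tuples. A uniformly random diagonal contains $j$ given pairwise disjoint tuples with probability
\begin{equation}\label{eq:diag}
\big(n(n-1)\cdots(n-j+1)\big)^{-(k-1)}.
\end{equation}
Given that it contains them, its other tuples form a uniformly random diagonal on the $n-j$ values left in each coordinate.

We first bound the probability that a random diagonal avoids a set in which no value occurs too often.

\begin{claim}\label{cl:poisson}
Let $n'=n-O(n^{1/3})$, and let $F'\subseteq[n']^k$ have size $\mu\leq\alpha N$. Suppose that, in each coordinate, each value occurs in at most $n^{-1/3}N$ tuples of $F'$. Then a uniformly random diagonal of $[n']^k$ avoids $F'$ with probability at least $e^{-\mu/N}-o(1)$.
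\end{claim}

\begin{proof}
Let $X$ be the number of tuples of $F'$ in the diagonal, and fix $j\geq 1$. Let $d_j$ be the number of sequences of $j$ pairwise disjoint tuples of $F'$. A tuple of $F'$ fails to be disjoint from at most $kn^{-1/3}N$ tuples of $F'$, itself included. Hence
\[0\leq\mu^j-d_j\leq\binom j2kn^{-1/3}N\mu^{j-1}=o(N^j).\]
By~\eqref{eq:diag} with $n'$ in place of $n$,
\[\Exp\binom Xj=\frac{d_j}{j!\,(1+o(1))N^j}=\frac{(\mu/N)^j}{j!}+o(1).\]
For every fixed odd $J$, the Bonferroni inequalities and Taylor's theorem now give
\[\Pb(X=0)\geq\sum_{j=0}^J(-1)^j\,\Exp\binom Xj\geq e^{-\mu/N}-\frac{\alpha^{J+1}}{(J+1)!}-o(1).\]
The assertion follows because $J$ may be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solo}]
Set
\[F:=\{(\tau_1(t),\ldots,\tau_k(t))\colon t\in[T]\}\qquad\text{and}\qquad D:=\{(\pi_1^{-1}(\ell),\ldots,\pi_k^{-1}(\ell))\colon\ell\in[n]\}.\]
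Then $D$ is a uniformly random diagonal, and $W>T$ if and only if $D\cap F=\emptyset$.

Call the $i$th coordinate of a tuple \emph{frequent} if its value is frequent for $\tau_i$. We partition $F$ as follows. The set $F_0$ consists of the tuples with no frequent coordinate. For $i\in[k]$, the set $F_i$ consists of those whose only frequent coordinate is the $i$th. The set $F_*$ consists of the rest. We have $|F_0|\leq yN$ and $|F_i|\leq x_iN$. Moreover $|F_*|\leq\binom k2(\alpha n^{1/3})^2n^{k-2}$, so
\begin{equation}\label{eq:star}
\Pb(D\cap F_*\neq\emptyset)\leq|F_*|/N=O(n^{-1/3}).
\end{equation}

Let $H$ be the set of pairs $(i,a)$ such that $a$ is frequent for $\tau_i$, so that $|H|\leq k\alpha n^{1/3}$. For $(i,a)\in H$, let $e(i,a)$ be the tuple of $D$ whose $i$th coordinate is $a$. Call a family of tuples indexed by $H$ \emph{good} if its members are pairwise disjoint and, for each $(i,a)\in H$, the member indexed by $(i,a)$ has $i$th coordinate $a$ and lies outside $F_i$. If the family $e$ is good, then $D$ avoids $F_1\cup\cdots\cup F_k$.

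We compare $e$ with a family $\tilde e$ of independent tuples, where $\tilde e(i,a)$ is uniform among the $N$ tuples with $i$th coordinate $a$. A given good family equals $\tilde e$ with probability $N^{-|H|}$. By~\eqref{eq:diag}, it equals $e$ with at least this probability. Hence $\Pb(e\text{ is good})\geq\Pb(\tilde e\text{ is good})$.

Two given members of $\tilde e$ agree in a given coordinate with probability at most $1/n$. So $\tilde e$ is pairwise disjoint except with probability $k|H|^2/n=O(n^{-1/3})$. Let $f_{i,a}\leq N$ be the number of tuples of $F_i$ with $i$th coordinate $a$. Since $\sum_af_{i,a}\leq x_iN$, we get
\begin{equation}\label{eq:good}
\Pb(e\text{ is good})\geq\prod_{(i,a)\in H}\left(1-\frac{f_{i,a}}N\right)-o(1)\geq\prod_{i=1}^k\max(0,1-x_i)-o(1).
\end{equation}

Finally, condition on $e$ being a particular good family. No member of this family lies in $F_0$. The rest of $D$ is a uniformly random diagonal on the $n-|H|$ values left in each coordinate. Apply Assertion~\ref{cl:poisson} to the set of tuples of $F_0$ that use only these values. Its hypothesis holds because the coordinates of these tuples are not frequent. We conclude that $D$ avoids $F_0$ with conditional probability at least $e^{-y}-o(1)$. Together with~\eqref{eq:star} and~\eqref{eq:good}, this proves the lemma.
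\end{proof}

\subsection{Conditioning on a few rounds gives small covariances}

We turn to Lemma~\ref{lem:kind}. The only relevant feature of a tactic is now its \emph{waiting pattern}: the vector $w\in\{0,1\}^T$ with $w_t=1$ exactly when the tactic waits in round $t$. The kind of a tactic will be the restriction of its pattern to a few well-chosen rounds. The next lemma finds a likely kind within which most pairs of rounds are nearly uncorrelated.

\begin{lemma}\label{lem:pin}
Let $w$ be a random vector in $\{0,1\}^T$ and let $L$ be a positive integer. There exists $K\subseteq\{0,1\}^T$ such that
\[\Pb(w\in K)\geq2^{-L}\qquad\text{and}\qquad\frac1{T^2}\sum_{s,t\in[T]}\Cov(w_s,w_t\mid w\in K)^2\leq\frac1{8L}.\]
\end{lemma}

\begin{proof}
Draw $t_0,\ldots,t_L$ uniformly from $[T]$, independently of each other and of $w$. For $0\leq j\leq L$, let $\cF_j$ be the $\sigma$-field generated by $t_0,\ldots,t_L$ and $w_{t_1},\ldots,w_{t_j}$. Set
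\[Z_j:=\Exp[w_{t_0}\mid\cF_j]\qquad\text{and}\qquad V_j:=\Exp\,\Var(w_{t_0}\mid\cF_j)\in[0,\tfrac14].\]
By the law of total variance, $V_j-V_{j+1}=\Exp\,\Var(Z_{j+1}\mid\cF_j)$. The variable $w_{t_{j+1}}$ is $\cF_{j+1}$-measurable and has conditional variance at most $\frac14$. So, by the Cauchy--Schwarz inequality,
\[\Cov(w_{t_0},w_{t_{j+1}}\mid\cF_j)^2=\Cov(Z_{j+1},w_{t_{j+1}}\mid\cF_j)^2\leq\tfrac14\Var(Z_{j+1}\mid\cF_j).\]
Taking expectations and summing over $0\leq j<L$, we find some $j<L$ with
\[\Exp\left[\Cov(w_{t_0},w_{t_{j+1}}\mid\cF_j)^2\right]\leq\frac1{16L}.\]
Fix values of $t_1,\ldots,t_j$ for which this bound holds conditionally.

The coordinates $t_1,\ldots,t_j$ split $\{0,1\}^T$ into at most $2^{L-1}$ classes. For a class $K$ of positive probability, let $\kappa(K)$ be the average of squared covariances in the statement. We have shown that $\sum_K\Pb(w\in K)\kappa(K)\leq\frac1{16L}$. By Markov's inequality, the classes with $\kappa(K)\leq\frac1{8L}$ have total probability at least $\frac12$. One of them thus has probability at least $2^{-L}$.
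\end{proof}

\subsection{Small covariances give few solo rounds}

\begin{proof}[Proof of Lemma~\ref{lem:kind}]
Let $w$ be the waiting pattern of a tactic drawn from $\sigma$, and let $K$ be given by Lemma~\ref{lem:pin} for $L:=\lceil k^4/\delta^4\rceil$. With probability at least $2^{-kL}$, the patterns of all $k$ players belong to $K$. We condition on this event for the rest of the proof. The patterns remain independent, and each is distributed as $w$ conditioned on $w\in K$. Write $\theta_t$ and $C_{st}$ for the means and covariances of this distribution.

Fix $i\in[k]$, let $Y_t$ indicate that round $t$ is solo for $i$, and let $Y:=\frac1T\sum_{t=1}^TY_t$. Then $x_i\leq\alpha Y$. We have $\Exp Y_t=\theta_t(1-\theta_t)^{k-1}$, so $\Exp Y\leq1/c_k$ by~\eqref{eq:theta}. For all $s,t\in[T]$, the independence of the players gives
\begin{align*}
\Exp Y_sY_t&=(\theta_s\theta_t+C_{st})\big((1-\theta_s)(1-\theta_t)+C_{st}\big)^{k-1},\\
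\Exp Y_s\,\Exp Y_t&=\theta_s\theta_t\big((1-\theta_s)(1-\theta_t)\big)^{k-1}.
\end{align*}
Both expressions are products of $k$ factors from $[0,1]$, and corresponding factors differ by $C_{st}$. Hence $|\Cov(Y_s,Y_t)|\leq k|C_{st}|$. By the Cauchy--Schwarz inequality and the choice of $K$,
\[\Var Y\leq\frac k{T^2}\sum_{s,t\in[T]}|C_{st}|\leq\frac k{\sqrt{8L}}\leq\frac{\delta^2}{2k}.\]
Chebyshev's inequality yields $\Pb(Y>1/c_k+\delta)\leq\frac1{2k}$. By a union bound over $i\in[k]$, the conclusion of the lemma holds with conditional probability at least $\frac12$. We may thus take $\beta:=2^{-kL-1}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:lower} and~\ref{thm:expected}.

\section{Proof of Theorem~\ref{thm:upper}}

We assume that $n$ is large enough for $m\geq k$ to hold. Note that $k^{m^2}\leq n^{1/4}$.

\subsection{Choosing the clocks}

Set
\[Q:=\prod_{h=1}^{m-1}(k^h-1)\qquad\text{and}\qquad U:=k^{m(k-1)}.\]
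Both numbers are at most $k^{m^2}\leq n^{1/4}$, and $Q$ is coprime to $k$. Let $M$ be the least integer such that
\[M\geq\frac k{k-1}(n+U),\qquad M\equiv0\pmod Q,\qquad M\equiv1\pmod k.\]
By the Chinese remainder theorem, any $kQ$ consecutive integers include a solution of the two congruences. The $i$th clock, for $i\in[m]$, will have period
\begin{equation}\label{eq:period}
p_i:=M+k^i=\frac k{k-1}\,n+O(n^{1/4}).
\end{equation}

\begin{claim}\label{cl:coprime}
The periods $p_1,\ldots,p_m$ are congruent to $1$ modulo $k$ and are pairwise coprime.
\end{claim}

\begin{proof}
The congruence is immediate. Suppose that a prime divides both $p_i$ and $p_j$, where $i<j$. This prime does not divide $k$, and it divides $p_j-p_i=k^i(k^{j-i}-1)$. So it divides $Q$, and hence $M$. It then divides $p_i-M=k^i$, a contradiction.
\end{proof}

In particular, $k$ is invertible modulo $p_i$. Let $\varphi_i(t)\in[p_i]$ be defined by
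\[\varphi_i(t)\equiv k^{-i(k-1)-1}\,t\pmod{p_i},\]
and define the $i$th tactic by
\[\tau^i(t):=\begin{cases}\varphi_i(t)&\text{if }\varphi_i(t)\leq n,\\ 1&\text{otherwise.}\end{cases}\]
We call $n+1,\ldots,p_i$ the \emph{home residues} of clock $i$. Since $p_i\geq\frac k{k-1}(n+U)$, their number satisfies
\begin{equation}\label{eq:home}
p_i-n\geq\frac{p_i-1}k+U.
\end{equation}

\subsection{Short progressions are evenly spread}

The multiplier in $\varphi_i$ was chosen so that the following lemma applies to the rounds that matter.

\begin{lemma}\label{lem:spread}
Let $p=kh+1$ with $h\geq1$, let $u\in[U]$ be coprime to $k$, and let $z$ be a residue modulo $p$. Then any $h+U$ consecutive residues modulo $p$ include one of
\[z+j\,u\,k^{-1},\qquad j=0,1,\ldots,k-1.\]
\end{lemma}

\begin{proof}
Write $ju=ka_j+r_j$ with $0\leq r_j<k$. Then $0\leq a_j<U$. As $u$ is coprime to $k$, the remainders $r_j$ take each of the values $0,\ldots,k-1$ exactly once. Since $k^{-1}\equiv-h\pmod p$, we have
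\[z+j\,u\,k^{-1}\equiv(z-r_jh)+a_j\pmod p.\]
The $k$ residues $z-r_jh$ cut the cycle of residues into $k-1$ arcs of length $h$ and one arc of length $h+1$. So one of them is among the first $h+1$ of the given consecutive residues. After adding $a_j\leq U-1$, it is still among the given $h+U$ residues.
\end{proof}

\subsection{Wrapping up the proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $T:=k\,p_m^{k-1}$. By~\eqref{eq:period}, we have $T=(c_k+O(n^{-3/4}))N$. Fix the indices, permutations and delays. After renumbering the players, we may assume that $i:=i_1$ is the smallest index. We show that the players meet at the location $\ell:=\pi_1(1)$.

For $2\leq j\leq k$, player $j$ is at $\ell$ in round $t$ whenever $\varphi_{i_j}(t+s_j)=\pi_j^{-1}(\ell)$. This condition prescribes the residue of $t$ modulo $p_{i_j}$. Let $R:=\prod_{j=2}^kp_{i_j}$. By Assertion~\ref{cl:coprime} and the Chinese remainder theorem, there is $t_0\in[R]$ such that all the players $2,\ldots,k$ are at $\ell$ in each of the rounds
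\[t_0,\quad t_0+R,\quad\ldots,\quad t_0+(k-1)R.\]
These rounds belong to $[T]$, because $kR\leq T$.

It remains to find one of them in which player $1$ is at $\ell$. Modulo $p_i$ we have
\[R\equiv\prod_{j=2}^k(k^{i_j}-k^i)=k^{i(k-1)}u,\qquad\text{where}\qquad u:=\prod_{j=2}^k(k^{i_j-i}-1).\]
The number $u$ belongs to $[U]$ and is coprime to $k$. Putting $z:=\varphi_i(t_0+s_1)$, we obtain
\[\varphi_i(t_0+jR+s_1)\equiv z+j\,u\,k^{-1}\pmod{p_i}\qquad\text{for }j=0,\ldots,k-1.\]
By~\eqref{eq:home} and Lemma~\ref{lem:spread}, one of these values is a home residue of clock $i$. In the corresponding round, player $1$ is at $\pi_1(1)=\ell$, together with all the others.

Finally, $k$ independent uniform elements of $[m]$ are distinct except with probability at most $\binom k2/m$. This gives the last statement of the theorem.
\end{proof}

\end{document}
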